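\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\got}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\var}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Nilpotent orbits and attached unitary representations]
{Nilpotent orbits, admissibility data and attached unitary representations: the case $SL_n$.}
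\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the connected double cover of $SL_n(\R)$. H.~Sabourin associated irreducible unitary representations of $G$ with the spherical nilpotent orbits. We treat all nilpotent orbits, and we decide which representations of the stabilizer occur in the isotropy representation of an irreducible unitary representation. They are the admissibility data which either are not genuine or satisfy an explicit sign condition. Each of them is the whole isotropy representation of an irreducible unitary representation whose associated variety is the closure of the given orbit. Nothing is assumed about the boundary of the orbit or about the annihilator.
\end{abstract}

\maketitle

\noindent 2020 Mathematics Subject Classification: 22E46, 22E47, 17B08.

\section*{0. Introduction.}

Let $G$ be the connected double cover of $SL_n(\R)$, $n\ge2$, and let $z$ be the nontrivial element of the kernel of the covering. A representation is \emph{genuine} if $z$ acts by $-1$. The orbit method proposes to produce an irreducible unitary representation of $G$ from a nilpotent coadjoint orbit together with an admissibility datum in the sense of M.~Duflo \cite{Du}. The purpose of this paper is to find the pairs for which this can be done.

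An irreducible representation $\pi$ is \emph{associated} with a complex nilpotent orbit $O$ if the variety of its annihilator is $\overline O$. This notion sees neither the real orbit nor the datum, and D.~Vogan \cite{V3} introduced a finer one. Let $K=\mathrm{Spin}_n(\C)$. Under the Kostant--Sekiguchi correspondence, a real nilpotent orbit becomes the $K$-orbit of a nilpotent symmetric matrix $e$. Its admissibility data become the irreducible representations $\chi$ of the component group of the stabilizer $K_e$. We say that $\pi$ is \emph{attached} to $(e,\chi)$ if its associated variety is $\overline{K.e}$ and its isotropy representation is $\chi$. An attached representation is associated with the complex orbit of $e$.

P.~Torasso \cite{To1,To2} studied the minimal orbit. He found that, for $n=3$, one of the four data gives no representation. H.~Sabourin \cite[Theorems 5.5--5.7 and 7.6]{Sa} constructed unitary representations associated with the other spherical orbits, which have Jordan type $(2^k,1^{n-2k})$. The genuine representations with infinitesimal character $\rho/2$ that belong to the largest of these orbits were described by A.~Lucas \cite{Lu} and W.-Y.~Tsai \cite{Ts}.

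The closest later work is that of I.~Losev and S.~Yu \cite{LY}. They assume that the boundary of $O$ has codimension at least $4$. For $O$ of Jordan type $\lambda$, this means that each of $1,2,\dots,\lambda_1$ is a part of $\lambda$. They determine the data that come from modules over a given quantization of $\C[O]$, and they trace the failures back to Torasso's example. The unipotent modules in their list are unitary, by D.~Davis and L.~Mason-Brown \cite{DM}. Special unipotent representations of linear and metaplectic groups are treated beyond this range in \cite{Yu}.

Here the orbit and the annihilator are both arbitrary. Genuine data exist exactly when the odd parts of $\lambda$ are distinct. A genuine datum $\chi$ has a sign $\var_p(\chi)=\pm1$ for each even part $p$ of $\lambda$, defined in 3.2. Put $\var_0(\chi)=1$, and consider the following condition, in which $p>q$ are even parts of $\lambda$ and $q=0$ is allowed:
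\[
\var_p(\chi)=\var_q(\chi)\quad\text{whenever every odd integer between $q$ and $p$ is a part of $\lambda$.}
\tag{C}
\]
We prove in Theorem \ref{main} that \emph{an irreducible unitary representation is attached to an admissibility datum if and only if the datum is not genuine or satisfies} (C). Moreover, no other irreducible representation of $K_e$ occurs, even as a constituent, in the isotropy representation of a unitary representation associated with $O$. Torasso's exception is the case $\lambda=(2,1)$. The first condition involving two odd parts at once appears for $\lambda=(4,3,1)$, outside the range of \cite{LY}.

The unitary duals of $GL_n(\R)$ and of its double cover were classified by D.~Vogan \cite{V2} and J.-S.~Huang \cite{Hu}. We do not use these classifications, and we do not claim that the induced representations below are new. The new result is the exact criterion, for every orbit.

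Sections {\bf 1} and {\bf 2} state the known results that we use, and Section {\bf 3} describes the orbits and their data. Section {\bf 4} computes the isotropy representation of an induced module. In Section {\bf 5} we show that every irreducible genuine module comes from modules belonging to the maximal spherical orbits of smaller groups. The unitary representations are constructed in Section {\bf 6}. The necessity of (C) is proved in Section {\bf 7}.

\section{Isotropy representations.}

\subsection{}
It is convenient to work with $G_n=G\times\R_{>0}$, which is a double cover of $GL_n^+(\R)$. We put $G_1=\{1,z\}\times\R_{>0}$ and $G_0=\{1,z\}$. Write $\got g=\got{gl}_n(\C)=\got k\oplus\got s$, where $\got s$ is the space of symmetric matrices, and identify $\got g^*$ with $\got g$ by the trace form. The nilpotent orbit of Jordan type $\lambda$ in $\got g$ is denoted by $O_\lambda$.

A \emph{module} for $G_n$ is a $(\got g,K)$-module $M$ of finite length. A good filtration gives a $K$-equivariant coherent sheaf $\gr M$ on $\got s$. Its support $\AV(M)$ lies in the nilpotent cone $\mathcal N$ of $\got s$. If $M$ is irreducible and associated with $O_\lambda$, then $\AV(M)$ is a union of closures of $K$-orbits in $O_\lambda\cap\got s$ \cite[Theorem 8.4]{V3}.

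\begin{definition}
Let $\cF$ be a $K$-equivariant coherent sheaf on $\got s$. Suppose that $K.x$ is open in the support of $\cF$ or disjoint from it, and let $\mathcal J$ be the ideal of $\overline{K.x}$. The isotropy representation $\chi(\cF,x)$ is the semisimplification, as a $K_x$-module, of the sum of the fibres at $x$ of the sheaves $\mathcal J^j\cF/\mathcal J^{j+1}\cF$.
\end{definition}

We put $\chi(M,x)=\chi(\gr M,x)$. This is independent of the filtration and additive in $M$ \cite[\S2]{V3}.

The isotropy representation can be read on a slice. Let $H\subset K_x$ be reductive. Let $S'$ be an $H$-stable affine subspace through $x$, of dimension complementary to $K.x$, such that $K\times S'\to\got s$ is smooth. Restriction to $S'$ is then exact on equivariant sheaves. Hence
\begin{equation}\label{slice}
\chi(\cF,x)|_H\simeq(\cF|_{S'})_x ,
\end{equation}
where the right side is the stalk at $x$.

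\subsection{}
Let $K_0(\mathcal N)$ be the Grothendieck group of $K$-equivariant coherent sheaves supported on $\mathcal N$.

\begin{proposition}\label{basis}
Let $\cF,\cF'$ have the same class in $K_0(\mathcal N)$. If $\cF'$ is supported in $\overline{O_\lambda}$, then so is $\cF$, and $\chi(\cF,e)=\chi(\cF',e)$ for all $e\in O_\lambda\cap\got s$.
\end{proposition}

Indeed, choose for each irreducible homogeneous vector bundle on each orbit an extension to the closure of the orbit. These extensions form a basis of $K_0(\mathcal N)$; see \cite[\S4]{AV}. (The group $K_1$ of a homogeneous space is a sum of copies of $\C^\times$, hence divisible. So the connecting maps of the localization sequences vanish, by induction on the number of orbits.) The coefficients of a sheaf along an orbit that is open in its support are the multiplicities in its isotropy representation.

\section{Primitive ideals and finite $W$-algebras.}

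\subsection{}
An infinitesimal character of $\got g$ is a multiset $\xi$ of $n$ complex numbers. For each class in $\C/\Z$, the multiplicities of the elements of $\xi$ in that class form a partition. Let $\mu(\xi)$ be the sum of these partitions. Sums of partitions are always taken row by row.

\begin{proposition}\label{max}
The maximal ideal $J(\xi)$ of $U(\got g)$ with infinitesimal character $\xi$ has variety $\overline{O_{\mu(\xi)}}$. Every other primitive ideal with this infinitesimal character has a strictly larger variety.
\end{proposition}

This follows from A.~Joseph's classification of primitive ideals by tableaux; see \cite{Jo} and \cite{Br}.

A \emph{string} of length $k$ is a set $\{c,c+1,\dots,c+k-1\}$. Its \emph{centre} is its mean. A family of strings is \emph{nested} if any two of them that lie in the same class modulo $\Z$ are comparable under inclusion. If $\xi$ is the union of a nested family, the columns of $\mu(\xi)$ are the lengths of the strings.

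\subsection{}
Let $(e,h,f)$ be an $\got{sl}_2$-triple with $e\in O_\lambda$, and let $Q$ be its centralizer in $GL_n(\C)$. Write $\C^n=V_1\oplus\dots\oplus V_\ell$, where $V_i$ is irreducible of dimension $\lambda_i$. Let $E_i$ be the projector onto $V_i$. The $E_i$ span a Cartan subalgebra $\got t$ of $\got q=\mathrm{Lie}\,Q$.

Let $\cW$ be the finite $W$-algebra of $e$. Its centre is that of $U(\got g)$. The group $Q$ acts on $\cW$, and the differential of this action is given by a Lie algebra homomorphism $\iota:\got q\to\cW$. We are free to add a character of $\got q$ to $\iota$.

\begin{proposition}\label{W}
\

\noindent{\rm 1)} There is a bijection $I\mapsto F_I$ from the primitive ideals with variety $\overline{O_\lambda}$ to the simple finite-dimensional $\cW$-modules. It preserves infinitesimal characters.

\smallskip
\noindent{\rm 2)} One can normalize $\iota$ so that the following holds. Let $\xi$ be a union of strings whose lengths are the columns of $\lambda$. Then $\cW$ has a one-dimensional module with infinitesimal character $\xi$, on which $\iota(E_i)$ acts by the sum of the centres of the strings of length at least $i$.

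\smallskip
\noindent{\rm 3)} Let $\vartheta\in\got t$ act on the $V_i$ by distinct integers, and let $\got u$ be the sum of the positive eigenspaces of $\mathrm{ad}\,\vartheta$. Consider a simple $\got g$-module with annihilator $I$. Suppose that it contains a nonzero vector of $\got t$-weight $w$ which is killed by $\got u$ and is a nondegenerate Whittaker vector for $\bigoplus\got{gl}(V_i)$. Then the variety of $I$ contains $O_\lambda$. If it equals $\overline{O_\lambda}$, then $w+\delta$ is the unique $\got t$-weight of $F_I$ whose value on $\vartheta$ has largest real part. Here $\delta$ depends only on $\lambda$ and $\vartheta$.
\end{proposition}

Part 1) is \cite[Theorem 1.2.2]{L1} together with \cite[Theorem 1.2.2]{L2}, since $Q$ is connected. The modules in 2) are the pullbacks of characters of a Levi subalgebra under the Miura transform; they correspond to the column-connected tableaux of \cite{BK,Br}. Part 3) follows from the equivalence between Whittaker modules and the category $\mathcal O$ of $\cW$ \cite[Theorem 4.1]{L3}.

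We fix the normalization of 2). If the strings in 2) are nested, the module given there is $F_{J(\xi)}$, by 1) and Proposition \ref{max}.

\subsection{}
Suppose now that $e,f\in\got s$ and $h\in\got k$. The centralizer $K_Q$ of the triple in $K$ is a reductive part of $K_e$. We identify the irreducible representations of these two groups.

\begin{proposition}\label{dagger}
There is an exact functor $M\mapsto M_\dagger$ from the modules with $\AV(M)\subset\overline{O_\lambda}$ to the finite-dimensional $K_Q$-equivariant $\cW$-modules, with the following properties.

\smallskip
\noindent{\rm 1)} As a $K_Q$-module, $M_\dagger$ is $\chi(M,e)$. The differential of the $K_Q$-action is given by $\iota$, up to a fixed multiple of the character $X\mapsto\tr(\mathrm{ad}X|_{\got k/\got k_e})$.

\smallskip
\noindent{\rm 2)} If $M$ is irreducible, associated with $O_\lambda$, and has annihilator $I$, then $M_\dagger$ is a multiple of $F_I$ as a $\cW$-module.

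\smallskip
\noindent{\rm 3)} Let $Y$ be a finite-dimensional algebraic $GL_n(\C)$-module. Then $(Y\otimes M)_\dagger\simeq B\otimes_{\cW}M_\dagger$. Here $B$ is a $\cW$-bimodule with a compatible algebraic action of $Q$, whose differential is $b\mapsto\iota(X)b-b\iota(X)$.
\end{proposition}

This is Losev's restriction functor \cite[\S6.1]{L4}, \cite[\S5]{LY}. In 3), $B$ is the restriction of the bimodule $Y\otimes U(\got g)$ in the sense of \cite[\S3.4]{L2}. Both restrictions are obtained by completing Rees modules at $e$ and removing a Weyl algebra factor, and this commutes with the tensor product.

\section{The nilpotent orbits of $sl_n(\R)$ and their admissibility data.}

\subsection{Some notation.}
\

$\bullet$ The group $O_n(\R)$ acts on $G_n$ by automorphisms. We write $M^\sigma$ for the twist of a module $M$ by an element of determinant $-1$.

$\bullet$ Similar symmetric matrices are conjugate under $O_n(\C)$. The set $O_\lambda\cap\got s$ consists of two $K$-orbits if all parts of $\lambda$ are even, and of one otherwise. In the first case we say that $\lambda$ is \emph{even}.

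$\bullet$ We take the triple as in 2.3 and the $V_i$ pairwise orthogonal. Let $d_j$ be the multiplicity of $j$ in $\lambda$. Then $K_Q$ is the inverse image in $K$ of
\[
\Big\{(q_j)\in\prod_jO_{d_j}(\C)\ :\ \prod_j(\det q_j)^j=1\Big\}.
\]

$\bullet$ Let $U\subset\C^n$ be nondegenerate of dimension $2j$, and let $\Lambda\subset U$ be maximal isotropic. Let $H\in\got k$ be $1$ on $\Lambda$, $-1$ on an isotropic complement in $U$, and $0$ on $U^\perp$. Put
\[
\gamma(U,\Lambda)=\exp(\ii\pi H)\in K .
\]
This element lifts $-1_U$, and its square is $z^j$. It is constant in continuous families of $\Lambda$ and multiplicative in orthogonal sums. For $\lambda_i$ even we put
\[
\gamma_i=\gamma(V_i,\ V_i\cap\ker e^{\lambda_i/2})\in K_Q .
\]

$\bullet$ Consider $r$ pairwise orthogonal nondegenerate subspaces of odd dimension. Their \emph{sign group} is the inverse image in $K$ of the group of sign changes on an even number of these subspaces. Its genuine representations are the modules over the even Clifford algebra on $r$ generators. So the irreducible ones have dimension $N_r$, where $N_0=1$ and $N_r=2^{\lfloor(r-1)/2\rfloor}$ for $r>0$. There is one if $r$ is odd or zero. Otherwise there are two, exchanged by conjugation by a single sign change.

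\subsection{}
An irreducible representation of $K_e$ is \emph{admissible} if its differential is one half of the trace of the action on $(\got k/\got k_e)^*$. These representations correspond to Duflo's data on the real orbit \cite[Theorem 7.14]{V3}. In our case the trace vanishes, because it is a character of $\bigoplus\got{so}_{d_j}$ invariant under $\prod O_{d_j}(\C)$. So the admissibility data are the irreducible representations of the component group $\pi_0(K_Q)$.

\begin{proposition}\label{data}
\

\noindent{\rm 1)} The data that are not genuine are the characters $\prod_j(\det q_j)^{a_j}$, $a_j\in\Z/2\Z$.

\smallskip
\noindent{\rm 2)} Genuine data exist if and only if the odd parts of $\lambda$ are distinct.

\smallskip
\noindent{\rm 3)} Suppose that the odd parts are distinct, and let $r$ be their number. A genuine datum $\chi$ has dimension $N_r$. For every even part $p=\lambda_i$, the operator
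\[
\var_p(\chi)=\ii^{\,p/2}\chi(\gamma_i)
\]
is a sign, which depends only on $p$ and $\chi$. Every family of signs occurs, and it determines the pair $(e,\chi)$ up to conjugation by $O_n(\C)$.
\end{proposition}

\begin{proof}
Part 1) is clear from the description of $K_Q$. If $d_j\ge2$, a generator of $\pi_1(SO_{d_j})$ maps to $j$ times a generator of $\pi_1(SO_n)$. So $z$ lies in the identity component of $K_Q$ if and only if $d_j\ge2$ for some odd $j$. This gives 2).

In the situation of 3), the $\gamma_i$ commute with one another and with the sign group of the odd-dimensional $V_i$. Two $\gamma_i$ belonging to equal parts are conjugate under the identity component of $K_Q$. Hence $\pi_0(K_Q)$ is the central product over $\{1,z\}$ of the sign group and of one abelian group $\langle z,\gamma_i\rangle$ of order $4$ for each distinct even part. Since $\gamma_i^2=z^{p/2}$, the assertions follow from 3.1.
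\end{proof}

\subsection{}
Suppose that the odd parts of $\lambda$ are distinct. Put $\lambda_{\ell+1}=0$, $E_{\ell+1}=0$ and $\gamma_{\ell+1}=1$. A \emph{chain} is a pair of indices $a<b\le\ell+1$ such that $\lambda_a>\lambda_b$ are even and
\[
(\lambda_{a+1},\dots,\lambda_{b-1})=(\lambda_a-1,\ \lambda_a-3,\ \dots,\ \lambda_b+1).
\]
Condition (C) says that $\var_{\lambda_a}(\chi)=\var_{\lambda_b}(\chi)$ for every chain $(a,b)$.

\section{The isotropy representation of an induced module.}

\subsection{}
Let $n=n_1+\dots+n_k$. The subgroups $G_{n_l}$ of $G_n$ commute with one another; let $L^+$ be their product. Let $L$ be a group between $L^+$ and the full block diagonal subgroup of $G_n$. Let $(\got l,K_L)$ be the corresponding complex pair, and let $N$ be the block upper unipotent group.

Let $\tau$ be a module for $L$ that has an infinitesimal character, with $\AV(\tau)\subset\prod_l\overline{O_{\lambda^{(l)}}}$. Put
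\[
M=\Ind_{LN}^{G_n}\tau,\qquad \lambda=\sum_l\lambda^{(l)} ,
\]
where the induction is normalized.

Let $\zeta\in\got s$ act on the blocks by distinct real scalars $\zeta_l$. By the Jordan decomposition, the map
\[
K\times_{K_L}\AV(\tau)\longrightarrow\got s,\qquad[g,y]\mapsto g.(\zeta+y),
\]
is finite. Let $\cF=(\C[K]\otimes\gr\tau)^{K_L}$, where $X\in\got g$ acts by multiplication by the function $(g,y)\mapsto\tr(X\,g.(\zeta+y))$. This is the direct image of $K\times_{K_L}\gr\tau$, so it is a coherent sheaf on $\got s$.

Fix $e\in O_\lambda\cap\got s$. On $V_i$, the affine space $e+\C[f]$ is Kostant's section. So it contains a unique element with characteristic polynomial $\prod_l(T-s\zeta_l)^{\lambda_i^{(l)}}$, and this element is regular. Let $x(s)$ be the direct sum of these elements. It is symmetric, it depends polynomially on $s$, and $x(0)=e$. It commutes with $Q$, since $\lambda_i=\lambda_j$ forces $\lambda_i^{(l)}=\lambda_j^{(l)}$ for all $l$. For $s\ne0$, its Jordan type at the eigenvalue $s\zeta_l$ is $\lambda^{(l)}$.

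\begin{proposition}\label{ind}
We have $\AV(M)\subset\overline{O_\lambda}$, and $\chi(M,e)\simeq\chi(\cF,x(1))$ as representations of $K_Q$.
\end{proposition}

This is an equivariant form of the description of an induced orbit as a limit of non-nilpotent orbits; compare \cite{BB}. The device of giving the parameter filtration degree one is used in \cite{Gi}.

\subsection{Proof of Proposition \ref{ind}.}
\

$\bullet$ \emph{A lattice.} Twist $\tau$ by $\prod|\det g_l|^{s\zeta_l}$ and use the compact picture $M=(\C[K]\otimes\tau)^{K_L}$. This makes $M[s]$ a $U(\got g)[s]$-module, whose specialization at $s=0$ is $M$. For $X\in\got g$, decompose $g^{-1}.X=X_0(g)+X_1(g)+X_2(g)$ according to $\got g=\got k\oplus(\got l\cap\got s)\oplus\got n$. Then $(X\varphi)(g)$ is the sum of a derivative of $\varphi$ along $X_0(g)$ and of
\[
\big(\tau(X_1(g))+\rho(X_1(g))+s\tr(\zeta X_1(g))\big)\varphi(g).
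\]

Let $(\tau_j)_{j\ge0}$ be the good filtration of $\tau$, and put $M_j=(\C[K]\otimes\tau_j)^{K_L}$. Let $A$ be the local ring of $\C[s^{-1}]$ at $s^{-1}=0$, and put
\[
\cL=\sum_js^{-j}A\otimes M_j\ \subset\ \C(s)\otimes M .
\]
By the formula above, $s^{-1}\got g$ preserves $\cL$, and $\cL/s^{-1}\cL=\cF$ as an $(S(\got g),K)$-module. Each $K$-isotypic component of $\cL$ is finitely generated over $A$.

$\bullet$ \emph{A family of sheaves.} Choose a finite-dimensional $K$-stable subspace $Y_0\subset M$ that generates $M$ and whose associated graded generates $\cF$. Choose $c$ with $Y_0\subset M_c$, and put
\[
Y=\sum_{j\le c}s^{c-j}(Y_0\cap M_j),\qquad M'=U(\got g)[s]\,Y .
\]
Filter $M'$ by giving degree $0$ to $Y$ and degree $1$ to $\got g$ and $s$. Then $\cG=\gr M'$ is a graded $K$-equivariant coherent sheaf on $\got s\times\C$.

We apply Nakayama's lemma in each isotypic component. Since $M'$ maps onto $M[s]/sM[s]$, it agrees with $M[s]$ after localization at $s=0$. Hence $M'/sM'=M$. Likewise $\cL'=\bigcup_js^{-j-c}M'_j$ lies in $\cL$ and maps onto $\cF$, so $A\cL'=\cL$. Hence
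\[
\cG/(s-1)\cG=\cL'/s^{-1}\cL'=\cF .
\]

A central element of $U(\got g)$ of degree $j$ acts on $M[s]$ by a polynomial in $s$ of degree at most $j$. So $\cG/s\cG$ is supported on $\mathcal N$. Let $\overline\cG$ be the quotient of $\cG$ by its $s$-torsion. We claim that
\begin{equation}\label{class}
[\gr M]=[\cG/s\cG]-[\ker(s|_{\cG})]=[\overline\cG/s\overline\cG]\quad\text{in }K_0(\mathcal N).
\end{equation}
Let $\widetilde M$ be the Rees module of $M'$, with parameter $\hbar$, and let $P=\widetilde M/s\widetilde M$. Both $s$ and $\hbar$ act injectively on $\widetilde M$. So the kernel and cokernel of $s$ on $\cG$ are those of $\hbar$ on $P$. The quotient of $P$ by its $\hbar$-torsion is the Rees module of a good filtration of $M$. On a torsion module, the kernel and the cokernel have the same class. This proves \eqref{class}.

$\bullet$ \emph{The support.} Consider the flags in $\C^n$ whose successive quotients have as dimensions the columns of $\lambda^{(1)},\dots,\lambda^{(k)}$. Let $\widetilde X$ be the variety of triples formed by such a flag, a number $s$, and a matrix $x$ that preserves the flag and acts by $s\zeta_l$ on the quotients belonging to $\lambda^{(l)}$. The map $\widetilde X\to\got g\times\C$ is proper. Its image $X$ is a cone which contains the support of $\overline\cG$ and the curve $(x(s),s)$.

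The map $\widetilde X\to\C$ is smooth of relative dimension $\dim O_\lambda$. Its fibre at $0$ is the cotangent bundle of the flag variety, which maps birationally onto $\overline{O_\lambda}$. By \eqref{class} and Proposition \ref{basis}, we obtain $\AV(M)\subset\overline{O_\lambda}$ and $\chi(M,e)=\chi(\overline\cG/s\overline\cG,e)$.

$\bullet$ \emph{The slice.} Let $S=e+\got g_f$ be the Slodowy slice, and let $\widetilde S$ be its inverse image in $\widetilde X$. By transversality, $\widetilde S\to\C$ is \'etale. The usual action of $\C^\times$ contracts $S\times\C$ to $(e,0)$, and only one point of $\widetilde S$ lies over $(e,0)$. By properness, $\widetilde S$ is connected, so it is an irreducible curve. Therefore $X\cap(S\times\C)$ is the curve $(x(s),s)$.

The map $K\times(S\cap\got s)\to\got s$ is smooth. So the restriction of $\overline\cG$ to $(S\cap\got s)\times\C$ has no $s$-torsion. Being supported on the curve, it is a free $\C[s]$-module of finite rank. The reductive group $K_Q$ acts on it, and its fibres at $s=0$ and $s=1$ are therefore isomorphic $K_Q$-modules. By \eqref{slice}, these fibres are $\chi(M,e)$ and $\chi(\cF,x(1))$. \qed

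\section{Reduction to the maximal spherical orbits.}

\subsection{}
Let $n\ge2$ and $a=\lfloor n/2\rfloor$. Let $Z$ be a $K$-orbit of isotropic subspaces in the Grassmannian of $a$-planes in $\C^n$. For $n$ even there are two choices of $Z$, and our notation allows either. Let $\mathcal T$ be the tautological bundle and $\mathcal O(1)=\det\mathcal T^*$. On $Z$, the $K$-equivariant line bundle $\mathcal O(m)$ exists for all $m\in\frac12\Z$. The normal bundle of $Z$ is $S^2\mathcal T^*$, and its determinant is $\mathcal O(a+1)$.

For $m>0$, let $\Theta_n(m)$ be the module of global sections of the twisted $\mathcal D$-module direct image of $\mathcal O_Z(m-a-1)$. We twist it by a power of $\det$ so that $\R_{>0}$ acts trivially. It is genuine if and only if $m\notin\Z$. Its infinitesimal character is the union of a string of length $n-a$ with centre $u$ and a string of length $a$ with centre $v$, where
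\begin{equation}\label{centres}
u-v=m-1\quad(n\text{ even}),\qquad u-v=m-\tfrac12\quad(n\text{ odd}).
\end{equation}

Filter the direct image by the order of normal derivatives. The associated graded sheaf is $\mathcal O_Z(m)\otimes S(S^2\mathcal T^*)$. Its constituents have the dominant weights $(m+2c_1,\dots,m+2c_a)$, with $c_1\ge\dots\ge c_a\ge0$, so it has no higher cohomology. Hence $\gr\Theta_n(m)$ is the direct image of $\mathcal O(m)$ under the map from the conormal bundle
\[
\{(\Lambda,x)\in Z\times\got s:\ \mathrm{Im}\,x\subset\Lambda\}\longrightarrow\got s .
\]
This map is an isomorphism over a single $K$-orbit $K.y$, of type $(2^a,1^{n-2a})$, which is dense in its image. The isotropy representation at $y$ is the character $\det_\Lambda^{-m}$, where $\Lambda=\mathrm{Im}\,y$.

The stabilizer of $y$ preserves a nondegenerate quadratic form on $\Lambda$, so this character is locally constant. If $U$ is a nondegenerate $y$-stable plane with $yU\ne0$, then
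\begin{equation}\label{plane}
\chi(\Theta_n(m),y)\big(\gamma(U,yU)\big)=\exp(-\ii\pi m).
\end{equation}

Suppose that $m\notin\Z$. The two strings then lie in different classes modulo $\Z$. By Proposition \ref{max}, every composition factor of $\Theta_n(m)$ is associated with the orbit $(2^a,1^{n-2a})$. Since the isotropy representation has dimension one and lives on one $K$-orbit, $\Theta_n(m)$ is irreducible.

Finally, $\Theta_1(m)$ denotes the genuine character of $G_1$ that is trivial on $\R_{>0}$. A \emph{twist} of a module is its tensor product with a complex power of $\det$.

\begin{lemma}\label{signs}
In the situation of 4.1, suppose that $\tau|_{L^+}$ is a multiple of a tensor product of twists of modules $\Theta_{n_l}(m_l)$. Let $\lambda^{(l)}$ be the Jordan type belonging to $\Theta_{n_l}(m_l)$. Then $\chi(M,e)$ is trivial on the identity component of $K_Q$. If $\lambda_i^{(l)}\in\{0,2\}$ for all $l$, then $\gamma_i$ acts on $\chi(M,e)$ by
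\[
\prod_{l\,:\,\lambda_i^{(l)}=2}\exp(-\ii\pi m_l).
\]
\end{lemma}

\begin{proof}
By Proposition \ref{ind}, $\chi(M,e)$ is the sum of the fibres of $K\times_{K_L}\gr\tau$ at the finitely many points over $x(1)$. The first assertion follows.

For the second, let $\Lambda(s)$ be the kernel in $V_i$ of $\prod(x(s)-s\zeta_l)$, where $l$ runs over the indices with $\lambda^{(l)}_i=2$. This operator on $V_i$ is symmetric and has square zero. It has rank $\lambda_i/2$, because $x(s)$ is regular on $V_i$. So the $\Lambda(s)$ form a continuous family of maximal isotropic subspaces, and
\[
\gamma_i=\gamma(V_i,\Lambda(1))=\prod_l\gamma\big(U_l,(x(1)-\zeta_l)U_l\big),
\]
where the planes $U_l$ are the generalized eigenspaces of $x(1)$ in $V_i$. Each factor fixes every point over $x(1)$ and acts on the fibre by \eqref{plane}.
\end{proof}

\subsection{}
We now use a ring of representations, in the manner of Zelevinsky and Tadi\'c. Let $R_n$ be the complexified Grothendieck group of genuine modules for $G_n$, divided by the relations $[M]=[M^\sigma]$. The irreducible modules, taken up to $\sigma$, form a basis.

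Write $M_1\times M_2$ for the module induced from $G_{n_1}G_{n_2}N$. This makes $R=\C\oplus\bigoplus_{n\ge1}R_n$ an associative algebra, graded by infinitesimal characters. It is commutative, because the character of an induced module does not depend on the choice of $N$.

Let $x_c\in R_1$ be the character with infinitesimal character $c$. For $c-c'\in\frac12+\Z$, let $y_{c,c'}\in R_2$ be the lowest weight module with lowest weight $1+c-c'$ and infinitesimal character $\{c,c'\}$. Then
\begin{equation}\label{sl2}
x_cx_{c'}=2(y_{c,c'}+y_{c',c}).
\end{equation}
The other irreducible classes in $R_2$ are the principal series $\frac12x_cx_{c'}$ with $c-c'\notin\frac12+\Z$.

\begin{lemma}\label{gen}
The algebra $R$ is generated by the $x_c$ and the $y_{c,c'}$.
\end{lemma}

\begin{proof}
By the Langlands classification (see \cite[\S2]{V1}), $R_n$ is spanned by the modules $\Ind_{LN}^{G_n}\tau$, where $L$ is a full Levi subgroup with blocks of size $1$ or $2$ and $\tau$ is irreducible. Let $\tau^+=\bigotimes\tau_l$ be an irreducible constituent of $\tau|_{L^+}$.

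An element with negative determinant in a block of size $2$ changes the central character of that $\tau_l$. So the stabilizer of $\tau^+$ in $L$ is $CL^+$, where $C$ is the sign group of the blocks of size $1$. The group $C$ centralizes $L^+$. By Clifford theory, $\tau$ is induced from $\kappa\otimes\tau^+$, for an irreducible genuine representation $\kappa$ of $C$. By 3.1, the possible $\kappa$ are conjugate under an element of $O_n(\R)$ that centralizes $L^+$. They therefore give the same class in $R_n$, and $\prod_l[\tau_l]$ is a positive multiple of this class.
\end{proof}

We also need the following classical fact about double Pieri algebras (compare \cite{HKL}).

\begin{lemma}\label{pieri}
Let $GL_d\times GL_d$ act in the natural way on $\C[y_{ij},x_i,x'_j]$, $1\le i,j\le d$. The algebra of highest weight vectors is generated by its elements of weights $(1^p,1^q)$ with $|p-q|\le1$. These weight spaces have dimension $1$ if $|p-q|=1$, and dimension $2$ if $p=q\ge1$.
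\end{lemma}

\begin{proof}
By the Cauchy and Pieri rules, the multiplicity of the weight $(\alpha,\beta)$ is the number of partitions $\nu$ such that $\alpha/\nu$ and $\beta/\nu$ are horizontal strips. This gives the dimensions.

Fix such a $\nu$. For a given column, let $p,q,c$ be its lengths in $\alpha,\beta,\nu$, so that $p,q\in\{c,c+1\}$. In the matrix $\left(\begin{smallmatrix}y&x\\x'&0\end{smallmatrix}\right)$, take the first $p$ rows and the first $q$ columns. Add the last column if $p>c$, and the last row if $q>c$. The resulting minor is a highest weight vector of weight $(1^p,1^q)$.

Set $y=\mathrm{diag}(y_1,\dots,y_d)$ and $x_i=x'_j=1$. The minor then has lexicographic leading term $\pm y_1\cdots y_c$. So the product of the minors over all columns has leading term $\pm y^\nu$. These products are linearly independent, and by the count above they form a basis.
\end{proof}

\subsection{}
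The next result reduces an arbitrary genuine module to the modules of 5.1 without changing its orbit.

\begin{theorem}\label{reduce}
Let $\pi$ be an irreducible genuine module associated with $O_\lambda$. Then $\pi$ is a quotient of $(\C^n)^{\otimes j}\otimes\pi'$ for some $j$, where $\pi'$ is irreducible and has the following properties.

\smallskip
\noindent{\rm 1)} It is a composition factor of a product $\Pi$ of twists of modules $\Theta_{n_l}(m_l)$, with $m_l\in\{\frac12,\frac32\}$.

\smallskip
\noindent{\rm 2)} The strings of the factors form a nested family, and $\lambda=\sum_l\lambda^{(l)}$.

\smallskip
\noindent{\rm 3)} The annihilator of $\pi'$ is maximal and has variety $\overline{O_\lambda}$.
\end{theorem}

\begin{proof}
$\bullet$ Choose numbers $\omega$, pairwise incongruent modulo $\frac12\Z$, and an integer $d$, so that the infinitesimal character of $\pi$ lies in the union of the sets
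\[
A_\omega=\omega+\{0,\dots,d-1\},\qquad B_\omega=A_\omega+\tfrac12 .
\]
Let $R'\subset R$ be spanned by the classes whose infinitesimal character lies in this union. By Lemma \ref{gen} and \eqref{sl2}, $R'$ is a quotient of the polynomial algebra
\[
\mathcal P=\bigotimes_\omega\C[\,y_{c,c'},\,x_c,\,x_{c'}\ :\ c\in A_\omega,\ c'\in B_\omega\,].
\]

Tensoring with the standard representation is a derivation of $R$. It sends $x_c$ to $x_{c+1}$, and $y_{c,c'}$ to $y_{c+1,c'}+y_{c,c'+1}$. Tensoring with its dual is a derivation given by the same formulas with $-1$ in place of $+1$. Let $\mathsf U_c$ and $\mathsf D_c$ be the homogeneous components of these derivations that replace $c$ by $c+1$, and $c+1$ by $c$. We use only those $c$ for which $c$ and $c+1$ both lie in one of the sets $A_\omega$, $B_\omega$.

These operators come from the Chevalley generators of a product of Lie algebras $\got{gl}_d$ acting on $\mathcal P$, and the $\mathsf D_c$ are the raising operators. By complete reducibility, a homogeneous element of $R'$ that is killed by all $\mathsf D_c$ is the image of a highest weight vector of $\mathcal P$.

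$\bullet$ The weight $(1^p,1^q)$ corresponds to two strings, of lengths $p$ and $q$, starting at $\omega$ and $\omega+\frac12$. Suppose that $|p-q|\le1$ and $p+q\ge2$. An irreducible module with this infinitesimal character and with maximal annihilator is killed by every $\mathsf D_c$. Indeed, its Jordan type has largest part $2$, and tensoring does not enlarge the associated variety. The new infinitesimal character $\xi$ would meet two classes and contain a repetition, so that $\mu(\xi)_1\ge3$. Proposition \ref{max} excludes this.

By \eqref{centres}, such modules are provided by twists of
\[
\Theta_{p+q}(\tfrac12)\ \text{ if }p=q+1,\qquad
\Theta_{p+q}(\tfrac32)\ \text{ if }q=p+1,\qquad
\Theta_{2p}(\tfrac12),\ \Theta_{2p}(\tfrac32)\ \text{ if }p=q .
\]
The last two classes are distinct, by \eqref{plane}. By the dimensions in Lemma \ref{pieri}, the listed classes span the elements of this weight that are killed by all $\mathsf D_c$. For $p+q=1$ the same is clear. By Lemma \ref{pieri} again, these classes generate the subalgebra of $R'$ killed by all $\mathsf D_c$.

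$\bullet$ If $\mathsf D_c[\pi]\ne0$, choose an irreducible submodule $\pi_1$ of the corresponding summand of $(\C^n)^*\otimes\pi$. By adjunction, $\pi$ is a quotient of $\C^n\otimes\pi_1$. So $\AV(\pi_1)=\AV(\pi)$. Each such step lowers one entry of the infinitesimal character inside a finite set. After finitely many steps we reach a module $\pi'$ that is killed by all $\mathsf D_c$. Let $\xi'$ be its infinitesimal character.

The class $[\pi']$ is a linear combination of products of the listed classes. So $\pi'$ is a composition factor of such a product $\Pi$; note that $\Pi^\sigma$ is a product of the same form. The strings of $\Pi$ in a given class modulo $\Z$ all start at the same point, so they are nested. Hence $\sum\lambda^{(l)}=\mu(\xi')$. Propositions \ref{ind} and \ref{max} now give $\lambda=\mu(\xi')$ and $\Ann\pi'=J(\xi')$.
\end{proof}

\section{Construction of the attached unitary representations.}

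\subsection{}
The unitarity of the building blocks is known.

\begin{lemma}\label{unitary}
The modules $\Theta_n(\frac12)$ and $\Theta_{2a}(\frac32)$ are unitarizable. So is $\Theta_{2a}(m)$ for every integer $m>a$.
\end{lemma}

\begin{proof}
By \cite{Lu} (see also \cite{Hu,Ts}), the number of genuine irreducible unitary representations with infinitesimal character $\rho/2$ and maximal annihilator is one for $n$ odd and four for $n$ even. For $n=2$ these are the components of the two oscillator representations.

Take for $\omega$ the least entry of $\rho/2$ in the second step of the proof of Theorem \ref{reduce}. That step shows that the only irreducible genuine modules with this annihilator are $\Theta_n(\frac12)$ for $n$ odd, and $\Theta_n(\frac12)$, $\Theta_n(\frac32)$ with the two choices of $Z$ for $n$ even. So all of these are unitarizable.

For an integer $m>a$, the module $\Theta_{2a}(m)$ is cohomologically induced in the good range from a unitary character of $GL_a(\C)$. It is unitarizable by \cite{Sp} or \cite[Theorem 1.3]{V1}.
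\end{proof}

\begin{theorem}\label{exist}
Let $\chi$ be an admissibility datum at $e\in O_\lambda\cap\got s$ which is not genuine or satisfies {\rm(C)}. Then an irreducible unitary representation of $G$ is attached to $(e,\chi)$. If $\chi$ is genuine, or if $\lambda$ is not even, it can be chosen with maximal annihilator.
\end{theorem}

The proof occupies 6.2 and 6.3. Since we may twist by $\sigma$, it is enough to obtain $(e,\chi)$ up to conjugation by $O_n(\C)$.

\subsection{The case of genuine data.}
Let $\lambda^t$ be the transposed partition, and put
\[
n_l=\lambda^t_{2l-1}+\lambda^t_{2l},\qquad1\le l\le\lceil\lambda_1/2\rceil .
\]
We have $\lambda^t_{2l-1}-\lambda^t_{2l}=d_{2l-1}\le1$. So the Jordan types $\lambda^{(l)}$ of the modules $\Theta_{n_l}$ add up to $\lambda$, and $n_l$ is odd if and only if $2l-1$ is a part of $\lambda$.

We choose $m_l\in\{\frac12,\frac32\}$, with $m_l=\frac12$ whenever $n_l$ is odd, so that
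\begin{equation}\label{choice}
\var_{2j}(\chi)=\prod_{l\le j}(-1)^{m_l-1/2}\quad\text{for every even part }2j .
\end{equation}
To see that this is possible, let $2j'<2j$ be consecutive among the even parts and $0$. If $n_l$ is even for some $l$ with $j'<l\le j$, we use this $m_l$ to adjust the sign. Otherwise every odd integer between $2j'$ and $2j$ is a part, and (C) gives $\var_{2j}(\chi)=\var_{2j'}(\chi)$.

Let $C$ be the sign group of the $r$ blocks of odd size, and let $\kappa$ be an irreducible genuine representation of $C$. The group $C$ centralizes $L^+$. Put $L=CL^+$ and
\begin{equation}\label{rep}
\Pi=\Ind_{LN}^{G_n}\Big(\kappa\otimes\bigotimes_l\Theta_{n_l}(m_l)\Big).
\end{equation}
This module is unitarizable, by Lemma \ref{unitary}.

Let $y=(y_l)$ lie in the open orbit of the associated variety of the inducing module. For $n_l$ even, the centralizer of $y_l$ in $O_{n_l}(\C)$ has determinant $1$. For $n_l$ odd, $O_{n_l}(\C)=\pm SO_{n_l}(\C)$. So the stabilizer of $\zeta+y$ in $K$ lies in $K_L$. Hence $\cF$ is a vector bundle of rank $N_r$ on the orbit $K.(\zeta+y)$, which is dense in its support.

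The point $x(1)$ is conjugate to $\zeta+y$ under $O_n(\C)$. If $\lambda$ is not even, it is also conjugate under $K$. If $\lambda$ is even, this happens for exactly one of the two $K$-orbits in $O_\lambda\cap\got s$. By Proposition \ref{ind}, the isotropy representation of $\Pi$ is therefore nonzero on exactly one $K$-orbit in $O_\lambda\cap\got s$, and it has dimension $N_r$ there. By Lemma \ref{signs} and Proposition \ref{data}, it is a single genuine admissibility datum.

If $\lambda_i=2j$, then $\lambda_i^{(l)}$ is $2$ for $l\le j$ and $0$ for $l>j$. So Lemma \ref{signs} and \eqref{choice} show that this datum has the same signs as $\chi$. By Proposition \ref{data}, it is conjugate to $(e,\chi)$.

By \eqref{centres}, all the strings of $\Pi$ have their centres in $\{0,\pm\frac14\}$. They are therefore nested. By Proposition \ref{max}, every composition factor of $\Pi$ is associated with $O_\lambda$ and has maximal annihilator. Each factor contributes to the isotropy representation, so $\Pi$ is irreducible.

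\subsection{The case of data that are not genuine.}
\

$\bullet$ Suppose that $\lambda$ is not even. Let $L$ be the full Levi subgroup with blocks $\lambda^t_1,\lambda^t_2,\dots$, and let $\tau=\prod_l(\mathrm{sgn}\det g_l)^{\delta_l}$. Then $\cF$ is a line bundle on $K.\zeta$. An element $(q_j)$ acts on the $\zeta_l$-eigenspace of $x(1)$ with determinant $\prod_{j\ge l}\det q_j$. By Proposition \ref{ind}, the induced module has isotropy representation
\[
\prod_j(\det q_j)^{\delta_1+\dots+\delta_j}.
\]
This is $\chi$ for suitable $\delta_l$. The strings all have centre $0$. As in 6.2, the induced module is irreducible and has maximal annihilator.

$\bullet$ Suppose that $\lambda$ is even. The $n_l$ of 6.2 are all even. Induce $\bigotimes\Theta_{n_l}(m_l)$ from $L^+N$, with integers $m_l>n_l/2$. As in 6.2, the result is unitarizable, and its isotropy representation is an admissible character on a single $K$-orbit. For $\lambda_i=2j$, this character takes the value $(-1)^{m_1+\dots+m_j}$ on $\gamma_i$. So it is conjugate to $\chi$ for suitable parities of the $m_l$. Exactly one irreducible summand has a nonzero isotropy representation on $O_\lambda\cap\got s$, and this summand is the required representation. \qed

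\begin{remark}
If we also allow $m_l=\frac32$ for $n_l$ odd, then \eqref{choice} can always be solved. A composition factor of \eqref{rep} is then attached to $(e,\chi)$, up to $\sigma$. So every admissibility datum has an attached irreducible module, and (C) is a restriction imposed by unitarity.
\end{remark}

\section{Associated representations and attached representations.}

It remains to show that unitary representations produce no other data. We first show that unitarity makes the weights of $F_I$ imaginary. We then express the signs along a chain through these weights.

\subsection{}
The next lemma adapts to the double cover the method of adduced representations of S.~Sahi \cite{Sah}, as used by D.~Gourevitch and S.~Sahi \cite{GS}. It does not require the restriction to the mirabolic subgroup to be irreducible.

For a composition $\alpha$ of $n$, let $\got l_\alpha$ be the block diagonal subalgebra with blocks $\alpha_1,\alpha_2,\dots$, counted from the bottom. Put $D(\alpha)=n^2-\sum_i(2i-1)\alpha_i$. If $\alpha^+$ is the decreasing rearrangement of $\alpha$, then
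\[
D(\alpha)\le D(\alpha^+)=\dim O_{\alpha^+},
\]
with equality only for $\alpha=\alpha^+$.

\begin{lemma}\label{mackey}
Let $\pi$ be an irreducible unitary representation of $G_n$ associated with $O_\lambda$. There are a composition $\alpha$ with $\dim O_\lambda\le D(\alpha)$ and a nonzero continuous linear form $\phi$ on $\pi^\infty$ with the following properties.

\smallskip
\noindent{\rm 1)} The upper unitriangular group acts on $\phi$ by a character, which is nontrivial exactly on the simple roots of $\got l_\alpha$.

\smallskip
\noindent{\rm 2)} The centre of $\got l_\alpha$ acts on $\phi$ by a weight whose real part depends only on $\alpha$.
\end{lemma}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial.

$\bullet$ Let $P_n=G_{n-1}\ltimes\R^{n-1}$ be the mirabolic subgroup, and let $\got p$ be its complexified Lie algebra. Let $N_d$ be the group of upper unitriangular matrices whose off-diagonal entries lie in the last $d$ columns. The nontrivial characters of $\R^{n-1}$ form one orbit under $G_{n-1}$ (two if $n=2$), with stabilizer $P_{n-1}$. By repeated use of Mackey's imprimitivity theorem, $\pi|_{P_n}$ is a finite sum of representations
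\begin{equation}\label{piece}
\Ind_{G_{n-d}N_d}^{P_n}(\tau\otimes\psi),\qquad
\psi(u)=\exp\Big(\ii\sum_{j=n-d+1}^{n-1}\pm u_{j,j+1}\Big),
\end{equation}
where $1\le d\le n$ and $\tau$ is a unitary representation of $G_{n-d}$.

The smooth vectors of \eqref{piece} are smooth functions, and evaluation at $1$ is continuous on them \cite[\S5]{Po}. We obtain a continuous map $\mathrm{ev}:\pi^\infty\to\tau^\infty$ whose image is dense in the Hilbert space of $\tau$. It satisfies
\[
\mathrm{ev}(\pi(gu)v)=\psi(u)(\det g)^{c}\,\tau(g)\,\mathrm{ev}(v),
\]
where $c$ is a real number that depends only on $n$ and $d$.

This map factors through the coinvariants of the nilradical of the parabolic subalgebra of type $(n-d,d)$. By the Harish-Chandra homomorphism, its image is killed by an ideal of finite codimension in the centre of $U(\got{gl}_{n-d})$. Taking adjoints and using density, we see that this ideal kills $\tau^\infty$. Only finitely many irreducible representations have a given infinitesimal character. So $\tau$ is a sum of multiples of finitely many irreducible representations. Thus $\pi|_{P_n}$ is a sum of multiples of finitely many representations \eqref{piece} with $\tau$ irreducible.

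$\bullet$ The centralizer of $e$ has an open orbit on $\C^n$ and on its dual. So the complex mirabolic group has an open orbit on $O_\lambda$, and the projection of $O_\lambda$ to $\got p^*$ has dimension $\dim O_\lambda$. This projection lies in the variety of $\Ann\pi\cap U(\got p)$. Hence, for one of the summands \eqref{piece}, the image of $U(\got p)$ has Gelfand--Kirillov dimension at least $\dim O_\lambda$.

Fix this summand, and let $O'$ be the orbit associated with $\tau$. The space $P_n/G_{n-d}N_d$ has dimension $\frac12(d-1)(2n-d)$. In rational local coordinates on it, $U(\got p)$ acts by algebraic differential operators with coefficients in $U(\got{gl}_{n-d})/\Ann\tau$. Therefore
\[
\dim O_\lambda\le(d-1)(2n-d)+\dim O' .
\]

$\bullet$ Apply the induction hypothesis to $\tau$, obtaining $\alpha'$ and $\phi'$. Put $\alpha=(d,\alpha')$ and $\phi=\phi'\circ\mathrm{ev}$. We have $D(\alpha)=(d-1)(2n-d)+D(\alpha')$, which gives the inequality. The image of $\mathrm{ev}$ is a nonzero invariant subspace of $\tau^\infty$. It is therefore dense in $\tau^\infty$, and $\phi\ne0$. Properties 1) and 2) follow from the equivariance of $\mathrm{ev}$ and the unitarity of the central character of $\pi$.
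\end{proof}

\begin{proposition}\label{imag}
Let $I$ be the annihilator of an irreducible unitary representation of $G_n$ associated with $O_\lambda$. Then each $\iota(E_i)$ acts on $F_I$ by a purely imaginary scalar.
\end{proposition}

\begin{proof}
Apply Lemma \ref{mackey} to the contragredient representation. The module $U(\got g)\phi$ is then killed by $I$. Let $I'\supset I$ be the annihilator of a simple quotient. By Proposition \ref{W}, 3), the variety of $I'$ contains $O_{\alpha^+}$. So $O_{\alpha^+}\subset\overline{O_\lambda}$, while
\[
\dim O_\lambda\le D(\alpha)\le\dim O_{\alpha^+}.
\]
Hence $\alpha=\lambda$. The primitive ideals $I\subset I'$ have the same variety, so they are equal.

Identify the blocks of $\got l_\lambda$ with the $V_i$. By Lemma \ref{mackey} and Proposition \ref{W}, 3), the highest weight of $F_I$, for a certain $\vartheta$, has a real part that depends only on $\lambda$. We compute this real part on one example. Take a summand of the representation induced from the trivial character of the Levi subgroup with blocks $\lambda^t$. Its strings all have centre $0$, and by Propositions \ref{ind} and \ref{max} it is associated with $O_\lambda$. By Proposition \ref{W}, 2), its weight is $0$. So the highest weight of $F_I$ always has real part $0$.

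The same argument applies with the transposed mirabolic subgroups, which replaces $\vartheta$ by $-\vartheta$. So the lowest weight also has real part $0$. Every weight of $F_I$ therefore has real part $0$ on $\vartheta$. By the uniqueness in Proposition \ref{W}, 3), there is only one weight.
\end{proof}

\subsection{}
The following identity holds for all genuine modules, unitary or not.

\begin{proposition}\label{identity}
Let $\pi$ be an irreducible genuine module associated with $O_\lambda$. Then the odd parts of $\lambda$ are distinct. For a chain $(a,b)$, put
\[
E=\sum_{i=a}^{b-1}(-1)^{i-a}(E_i-E_{i+1}).
\]
Then, as operators on $\pi_\dagger$,
\begin{equation}\label{key}
\ii^{(\lambda_a+\lambda_b)/2}\,\gamma_a\gamma_b=\exp\big(\ii\pi\,\iota(E)\big).
\end{equation}
\end{proposition}

\begin{proof}
Take $\pi'$ and $\Pi$ as in Theorem \ref{reduce}. Let $q_i$ be the number of factors of $\Pi$ of size $2i-1$, and let $p_i$ be the number of size $2i$. From $\lambda=\sum\lambda^{(l)}$ we get
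\begin{equation}\label{count}
q_i\equiv\lambda_i\pmod2,\qquad\lambda_i-\lambda_{i+1}=q_i+2p_i+q_{i+1}.
\end{equation}
If $\lambda_i$ is odd, this gives $\lambda_i>\lambda_{i+1}$. So the odd parts are distinct.

$\bullet$ We first prove \eqref{key} for $\pi'$. For $a\le i<b$, the differences $\lambda_i-\lambda_{i+1}$ are $1,2,\dots,2,1$. So \eqref{count} forces
\[
q_a=q_b=0,\qquad q_i=1\ \ (a<i<b),\qquad p_i=0\ \ (a\le i<b).
\]
Thus the only factors with size between $2a-1$ and $2b-1$ are one twist of a module $\Theta_{2i-1}(m_i)$ for each $i$ with $a<i<b$. Such a factor has a string of length $i$ with centre $u_i$ and a string of length $i-1$ with centre $v_i$. By \eqref{centres}, $u_i-v_i=m_i-\frac12$.

Since $q_a=q_b=0$, Lemma \ref{signs} applies to $\gamma_a$ and $\gamma_b$. Each factor of size at least $2b$ contributes the same sign twice to the left side of \eqref{key}. So the left side acts on $\Pi_\dagger$, and hence on $\pi'_\dagger$, by
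\[
\prod_{a<i<b}(-1)^{m_i-1/2}.
\]

On the other hand, $\pi'$ has maximal annihilator and its strings are nested. By Propositions \ref{W} and \ref{dagger}, $\iota(E_i-E_{i+1})$ acts on $\pi'_\dagger$ by the sum of the centres of the strings of length $i$. So $\iota(E)$ acts by the integer
\[
w=\sum_{a<i<b}(-1)^{i-a}(u_i-v_i)=\sum_{a<i<b}(-1)^{i-a}(m_i-\tfrac12).
\]
This proves \eqref{key} for $\pi'$.

$\bullet$ By Proposition \ref{dagger}, 3), $\pi_\dagger$ is a quotient of a module $B\otimes_{\cW}\pi'_\dagger$. The eigenvalues of $E$ on $\C^n$ are odd on $V_a\oplus V_b$ and even elsewhere. So the image of $\gamma_a\gamma_b$ in $Q$ is $\exp(\ii\pi E)$.

Let $\beta\in B$ have $E$-weight $j\in\Z$, and let $v\in\pi'_\dagger$. Then $\iota(E)$ acts on $\beta\otimes v$ by $j+w$. The left side of \eqref{key} acts on it by $(-1)^j(-1)^w$. These vectors span the tensor product, so \eqref{key} holds on $\pi_\dagger$.
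\end{proof}

\subsection{}
We can now state the main result.

\begin{theorem}\label{main}
Let $n\ge2$, let $\lambda$ be any partition of $n$, and let $e\in O_\lambda\cap\got s$. For an irreducible algebraic representation $\chi$ of $K_e$, the following are equivalent.

\smallskip
\noindent{\rm(i)} Some irreducible unitary representation $\pi$ of $G$ has $\AV(\pi)=\overline{K.e}$ and $\chi(\pi,e)=\chi$.

\smallskip
\noindent{\rm(ii)} For some irreducible unitary representation $\pi$ of $G$ associated with $O_\lambda$, the representation $\chi$ occurs in $\chi(\pi,e)$.

\smallskip
\noindent{\rm(iii)} The representation $\chi$ is admissible, and either it is not genuine or it satisfies {\rm(C)}.
\end{theorem}

\begin{proof}
Theorem \ref{exist} shows that (iii) implies (i), and (i) clearly implies (ii).

Assume (ii). By Propositions \ref{imag} and \ref{dagger}, 2), the $\iota(E_i)$ act on $\pi_\dagger$ by imaginary scalars. So $[\got q,\got q]$ acts trivially. This algebra contains the Lie algebra of $K_Q$. By Proposition \ref{dagger}, 1) and the vanishing of the trace in 3.2, $\chi$ is admissible.

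Suppose that $\chi$ is genuine. Then so is $\pi$. Let $(a,b)$ be a chain. Since $\iota(E)$ is an imaginary scalar, the right side of \eqref{key} is a positive real scalar. The left side acts on $\chi$ by the sign $\var_{\lambda_a}(\chi)\var_{\lambda_b}(\chi)$. So this sign is $1$, which is (C).
\end{proof}

\begin{corollary}
\

\noindent{\rm 1)} Every real nilpotent orbit has an attached irreducible unitary representation. It has a genuine one if and only if the odd parts of $\lambda$ are distinct. If an odd part is repeated, no irreducible genuine module is associated with $O_\lambda$.

\smallskip
\noindent{\rm 2)} Suppose that the odd parts are distinct and that $\lambda$ has $c$ chains. Then the proportion of genuine data that have an attached unitary representation is $2^{-c}$.

\smallskip
\noindent{\rm 3)} Every admissibility datum of every nilpotent orbit has an attached unitary representation if and only if $n=2$ or $n=4$.
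\end{corollary}

\begin{proof}
Parts 1) and 2) follow from Theorem \ref{main} and Propositions \ref{data} and \ref{identity}, since each chain imposes one independent condition on the signs.

For 3), the partitions $(2)$, $(4)$, $(3,1)$ and $(2,2)$ have no chain. The partitions $(2^k,1)$ and $(3,2^k,1)$, with $k\ge1$, have one, and they cover all other values of $n$.
\end{proof}

The condition on the odd parts in 1) agrees with the quasi-admissibility condition for Whittaker supports studied in \cite{GGS}.

\end{document}
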